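\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\fpr}{fpr}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PO}{\mathrm{P}\Omega}
\newcommand{\PGamL}{\mathrm{P\Gamma L}}
\renewcommand{\wr}{\mathbin{\mathrm{wr}}}

\begin{document}

\title[Points in regular cycles]{Finite primitive permutation groups and the proportion of points in regular cycles}
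\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By work of Giudici, Praeger and Spiga and of Guest and Spiga, every element of a finite primitive group has a cycle whose length is its order, unless the group is built from the action of an alternating group on $k$-sets. We prove that, with the same exceptions, such cycles contain a proportion greater than $\gamma=0.19132\ldots$ of all the points, and that the explicit constant $\gamma$ is best possible. We also disprove the conjecture of Giudici, Praeger and Spiga that such cycles make up a positive proportion of all the cycles.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a primitive permutation group on a finite set $\Omega$ and let $g\in G$. A cycle of $g$ is \emph{regular} if its length is the order $|g|$. We write $o_g$ for the number of regular cycles of $g$, $c_g$ for the number of all its cycles, and
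\[
\rho(g)=o_g\,|g|/|\Omega|
\]
for the proportion of points that lie in regular cycles.

The existence of regular cycles was first studied, mainly for simple groups, by Siemons and Zalesskii \cite{SZ2,SZ1} and by Emmett and Zalesski \cite{EZ}. The permutation $(1\,2)(3\,4\,5)$ has none, and it belongs to a large family of examples. We call $G$ a \emph{Cameron group} if, up to permutation isomorphism,
\[
\Alt(m)^\ell\trianglelefteq G\le \Sym(m)\wr\Sym(\ell)
\]
in product action on $\ell$-tuples of $k$-subsets of $\{1,\dots,m\}$, for some $m\ge5$ and $k,\ell\ge1$. Giudici, Praeger and Spiga \cite{GPS} conjectured that $o_g\ge1$ whenever $G$ is not a Cameron group, and their main theorem reduces this to almost simple classical groups. Guest and Spiga \cite{GS} dealt with those groups and so proved the conjecture.

That theorem provides one regular cycle. We show that the regular cycles always cover a fixed proportion of $\Omega$, and we find the optimal proportion. Throughout the paper $r$ denotes a prime.

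\begin{theorem}\label{main}
Let
\[
\gamma=\frac{75}{392}\prod_{r\ge7}\bigl(1-28^{1-r}\bigr)=0.19132\ldots
\]
If $(G,\Omega)$ is primitive and is not a Cameron group, then $\rho(g)>\gamma$ for every $g\in G$. Equivalently, $g$ has more than $\gamma|\Omega|/|g|$ regular cycles. This is false for every constant larger than $\gamma$.
\end{theorem}

The Cameron groups must be excluded, by \cite[Theorem 1.1]{GPS}. The constant $\gamma$ comes from a single family, and more can be said about the other groups. For $r\nmid q$, let $e_r(q)$ be the multiplicative order of $q$ modulo $r$.

\begin{theorem}\label{types}
Let $(G,\Omega)$ be primitive and not a Cameron group, and let $g\in G$.
\begin{enumerate}
\item[(i)] If $G$ is of Affine type, then
\[
\rho(g)>\kappa:=\frac12\prod_{r\ge3}\bigl(1-2^{-e_r(2)}\bigr)=0.2932\ldots,
\]
and $\kappa$ is best possible.
\item[(ii)] If $G$ is almost simple or of Diagonal type, then $\rho(g)\ge3/14$. Equality holds for an element of order $6$ in $\Sp_6(2)$ acting on $28$ points.
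\item[(iii)] We have $\rho(g)>1/5$, unless $G$ has socle $\Sp_6(2)^\ell$ and degree $28^\ell$ for some $\ell\ge2$.
\end{enumerate}
\end{theorem}

Each regular cycle contributes a regular representation of $\langle g\rangle$ to the permutation module, so we obtain the following.

\begin{corollary}
For $G$ as in Theorem~\ref{main} and $g\in G$, every $|g|$-th root of unity is an eigenvalue of $g$ on $\mathbb C\Omega$, with multiplicity greater than $\gamma|\Omega|/|g|$ and at most $c_g$.
\end{corollary}

A different quantitative statement was proposed in \cite[Conjecture 1.6]{GPS}: that, outside the Cameron groups, $o_g/c_g$ is bounded below by a positive absolute constant. This is false. Theorem~\ref{main} shows that it becomes true when each cycle is weighted by its length.

\begin{theorem}\label{counter}
Let $k\ge2$ and let $d$ be the sum of the first $k$ primes. The primitive group $\AGL_d(2)$ contains an element $g$ with $o_g/c_g=2^{-k}$. The simple group $\GL_d(2)$, acting on non-zero vectors, contains an element $g$ with $o_g/c_g=1/(2^k-1)$.
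\end{theorem}

We prove Theorem~\ref{counter} in Section~\ref{sec:affine}. For the other results we go through the O'Nan--Scott types, treating product structures in Section~\ref{sec:PA}, and groups of Affine, Diagonal and almost simple type in Sections~\ref{sec:affine}, \ref{sec:diag} and~\ref{sec:AS}. The use of sums of fixed-point-ratios comes from \cite{GPS}. For classical groups we follow \cite{GS} in dividing the primes into two classes and in estimating the fixed $1$-spaces of semisimple elements.

The proof depends on the classification of finite simple groups, through the bounds of Burness and Guralnick \cite{BG}, Liebeck and Saxl \cite{LS}, Lawther, Liebeck and Seitz \cite{LLS}, and Burness \cite{Bur}. It does not use the theorem of Guest and Spiga, and it needs no machine computation beyond what underlies the cited results.

\section{Basic lemmas}

We write $\fpr(x)$ for the proportion of points fixed by a permutation $x$, and $\omega(N)$ for the number of distinct prime divisors of $N$. For $r$ dividing $|g|$, put $g_r=g^{|g|/r}$. As in \cite[Lemmas 2.1 and 2.4]{GPS}, a point lies in a regular cycle of $g$ if and only if it is moved by every $g_r$. Hence
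\begin{equation}\label{union}
\rho(g)\ge1-\sum_{r\mid |g|}\fpr(g_r).
\end{equation}
Moreover, $\rho(g)$ is unchanged when $g$ is replaced by a power whose order is the product of the primes dividing $|g|$. So we may always assume that $|g|$ is square-free.

\begin{definition}{\rm
Let $H\le\Sym(\Delta)$. Let $f_r$ be the largest fixed-point-ratio of an element of order $r$ in $H$, with $f_r=0$ if there is no such element, and let $\Sigma=\sum_rf_r$. We call $H$ \emph{tame} if $f_r\le1/(r+1)$ for all $r$. Finally, set
\[
\rho^*(H)=\min\ \rho(h_1)\cdots\rho(h_s),
\]
where $h_1,\dots,h_s$ runs over the finite sequences of elements of $H$ with pairwise coprime orders.}
\end{definition}

Clearly $\rho(h)\ge\rho^*(H)$ for $h\in H$, and $\rho^*$ does not decrease on passing to a subgroup. By \eqref{union} we have $\rho^*(H)\ge1-\Sigma$. In particular, $\Sigma\le11/14$ implies $\rho^*(H)\ge3/14$; we use this repeatedly.

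\begin{lemma}\label{criteria}
Let $H$ be tame. Then $\rho^*(H)\ge3/14$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\sum_{r\ge5}f_r\le17/84$;
\item[(ii)] all element orders are less than $210$, and $\sum_{r\ge7}f_r\le1/7$;
\item[(iii)] all element orders are less than $30$, and $\sum_{r\ge5}f_r\le5/12$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $\Sigma\le\frac13+\frac14+\frac{17}{84}=\frac{11}{14}$.

Suppose that $0\le b\le a<1$, that $0\le s_i\le a$ for all $i$, and that $\sum s_i\le a+b$. Then $\prod(1-s_i)\ge(1-a)(1-b)$, because moving two of the $s_i$ apart while keeping their sum fixed decreases the product. Apply this with $s_i=\sum_{r\mid |h_i|}f_r$. In (ii) each $|h_i|$ has at most three prime divisors, so we can take $a=\frac13+\frac14+\frac16=\frac34$ and $b=\frac17$. In (iii) it has at most two, so we can take $a=\frac7{12}$ and $b=\frac5{12}$.
\end{proof}

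\begin{lemma}\label{classes}
Let $T$ be a transitive normal subgroup of $H\le\Sym(\Delta)$ and let $\delta\in\Delta$. For $x\in H$,
\[
\fpr(x)=|x^T\cap H_\delta|/|x^T|\le|T_\delta|/|x^T|.
\]
If $x_1,\dots,x_s\in T$ have distinct orders and $|C_T(x_i)|\le c$ for all $i$, then $\sum_i\fpr(x_i)\le c/|\Delta|$.
\end{lemma}

\begin{proof}
For the equality, count the pairs $(y,\alpha)$ with $y\in x^T$ fixing $\alpha$. The set $x^T\cap H_\delta$ lies in one coset of $T_\delta$, which gives the first inequality. For the second, note that the sets $x_i^T\cap T_\delta$ are disjoint and $|x_i^T|\ge|T|/c$.
\end{proof}

Fix a prime power $q$, and write $e_r=e_r(q)$ and $d_r=\lcm(2,e_r)$. Define
\[
A(q)=\sum_{r:\,e_r\ge3}q^{-e_r},\qquad B(q)=\sum_{r:\,e_r\ge3}q^{-d_r}.
\]

\begin{lemma}\label{numbers}
The following upper bounds hold.
\[
\begin{array}{c|cccc}
 &q=2&q=3&q=4&q\ge5\\\hline
A(q)&0.44&0.06&0.03&0.033\\
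B(q)&0.085&0.017&0.0046&0.007
\end{array}
\]
\end{lemma}

\begin{proof}
A prime with $e_r\ge3$ is at least $5$, so fewer than $i\log_5q$ such primes divide $q^i-1$. Combine this with
\[
\sum_{i\ge I}ix^i=\frac{x^I(I-(I-1)x)}{(1-x)^2}.
\]
This gives the last column and $A(2)$. For the other entries, evaluate the first terms exactly. For $q=2$, the primes with $d_r\le12$ are $5,7,17,11,31,13$, with $d_r=4,6,8,10,10,12$. For $q=3$, the primes with $e_r=3,4,5,6$ are $13,5,11,7$. For $q=4$, the primes with $e_r=3,4,6$ are $7,17,13$.
\end{proof}

\section{Primitive groups preserving a product structure}\label{sec:PA}

The next theorem is a quantitative form of \cite[Theorem 3.2]{GPS}, and it is the reason for introducing $\rho^*$.

\begin{theorem}\label{PA}
Let $H$ be transitive on $\Delta$, let $D=|\Delta|>1$, and let $g\in H\wr\Sym(\ell)$ act on $\Delta^\ell$. There is a finite set $P$ of primes, none dividing the order of a point stabilizer in $H$, such that
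\[
\rho(g)\ge\rho^*(H)\prod_{r\in P}(1-D^{1-r}).
\]
\end{theorem}

\begin{proof}
Assume that $|g|$ is square-free. The cycles of $g$ on the coordinates give a decomposition $\Delta^\ell=\prod_i\Delta^{\ell_i}$. On the $i$-th factor $g$ induces an element $g^{(i)}$ conjugate to $(u_i,1,\dots,1)\sigma_i$, where $u_i\in H$ and $\sigma_i$ is an $\ell_i$-cycle. Its order $\ell_i|u_i|$ is square-free, so $u_i=y_i^{\ell_i}$ for some generator $y_i$ of $\langle u_i\rangle$. After conjugating, we may therefore assume that $g^{(i)}=(y_i,\dots,y_i)\sigma_i$. This is a product of two commuting elements of coprime orders. Index the coordinates of this factor by $\mathbb Z/\ell_i\mathbb Z$, with $\sigma_i$ acting as translation by $1$.

Assign each prime divisor of $|g|$ to one index $i$ for which it divides $|g^{(i)}|$. Let $P_i$ consist of the primes assigned to $i$ that divide $\ell_i$. Let $h_i$ be a power of $y_i$ whose order is the product of the other primes assigned to $i$. A point $(\delta_j)_j\in\Delta^{\ell_i}$ is moved by $g_r$, for every $r$ assigned to $i$, provided that
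\begin{itemize}
\item $\delta_0$ lies in a regular cycle of $h_i$; and
\item for each $r\in P_i$, the entries $\delta_{j\ell_i/r}$ with $0<j<r$ are not all equal to $\delta_0$.
\end{itemize}
Different primes in $P_i$ involve disjoint sets of non-zero coordinates. So the proportion of such points is $\rho(h_i)\prod_{r\in P_i}(1-D^{1-r})$, and $\rho(g)$ is at least the product of these numbers.

If some $r\in\bigcup P_i$ divides the order of a point stabilizer, choose $x\in H$ of order $r$ with a fixed point. Then $\rho(x)\le1-D^{1-r}$, so we may remove $r$ and append $x$ to the sequence $(h_i)$. The resulting sequence has pairwise coprime orders, and the theorem follows.
\end{proof}

\section{Primitive groups of Affine type}\label{sec:affine}

In this section $p$ is a prime and $e_r=e_r(p)$, with the convention $e_p=1$.

\begin{lemma}\label{affine}
If $g\in\AGL_d(p)$, then $\rho(g)\ge\prod_{r\mid |g|}(1-p^{-e_r})$.
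\end{lemma}

\begin{proof}
Assume that $|g|$ is square-free, and write $g=us=su$ with $u^p=1$ and $p\nmid|s|$. The element $s$ has a fixed point, which we take as the origin. Write $V=V_0\oplus V_1\oplus\dots\oplus V_k$, where $V_0=C_V(s)$ and the other $V_i$ are the non-trivial homogeneous components of $s$. The linear part of $u$ commutes with $s$, and its translation part lies in $V_0$. So $g$ acts on each factor of $V_0\times\dots\times V_k$, and it acts linearly on $V_i$ for $i\ge1$.

Assign each $r$ dividing $|g|$ to a factor $V_i$ on which $g_r$ is non-trivial. If $r\ne p$, then $i\ge1$, the element $g_r$ fixes only $0$ in $V_i$, and $|V_i|\ge p^{e_r}$. If $r=p$, then $g_r$ fixes at most $|V_i|/p$ points of $V_i$, and these include $0$ when $i\ge1$. Thus the fixed sets in $V_i$ of the elements assigned to it are nested. The proportion of $V_i$ outside all of them is at least the smallest of the corresponding numbers $1-p^{-e_r}$, and so at least their product. Now multiply over $i$.
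\end{proof}

\begin{proof}[Proof of Theorem~\ref{types}(i)]
Estimating the tail of the product as in Lemma~\ref{numbers} shows that $1/4<\kappa<3/8$. For $p=2$, Lemma~\ref{affine} gives $\rho(g)>\kappa$. For $p=3$ it gives $\rho(g)\ge(2/3)^2(1-A(3))>0.41$. For $p\ge5$ it gives
\[
\rho(g)\ge1-\frac{1+\omega(p-1)}p-\frac{\omega(p+1)}{p^2}-A(p)\ge1-\frac37-\frac2{25}-0.033>0.45.
\]

For sharpness, let $g$ be the direct sum over $\F_2$ of a transvection and of one irreducible matrix of order $r$ for each odd prime $r\le R$. Then $\rho(g)=\frac12\prod_{3\le r\le R}(1-2^{-e_r})$, which tends to $\kappa$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
Let $p_1,\dots,p_k$ be the first $k$ primes and let $V=\bigoplus_i\F_{2^{p_i}}$. Let $g$ multiply each summand by a generator of its multiplicative group. The orders $2^{p_i}-1$ are pairwise coprime and greater than $1$. So for each $I\subseteq\{1,\dots,k\}$, the vectors whose non-zero components are exactly those indexed by $I$ form a single cycle, of length $\prod_{i\in I}(2^{p_i}-1)$. There are $2^k$ cycles, and only one is regular. Removing the zero vector gives the second statement. Neither group is a Cameron group, since $d\ge5$.
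\end{proof}

\section{Primitive groups of Diagonal type}\label{sec:diag}

Let $T$ be a non-abelian simple group and let $\ell\ge1$. The groups of Diagonal type with socle $T^{\ell+1}$ are subgroups of $W=T^{\ell+1}.(\Out(T)\times\Sym(\ell+1))$, acting on $|T|^\ell$ points. We write $m(T)$ for the smallest index of a proper subgroup of $T$.

\begin{theorem}\label{diag}
We have $\rho^*(W)\ge3/14$.
\end{theorem}

\begin{proof}
Let $x\in W$ have prime order $r$ and fix a point. If $x$ permutes the simple factors non-trivially, then by \cite[Lemmas 5.2 and 5.3]{GPS} we have $\fpr(x)\le4/15$ for $r=2$, and $\fpr(x)\le|T|^{2-r}$ for odd $r$. Otherwise $x$ is conjugate to some $\varphi\in\Aut(T)$ of order $r$, and $\fpr(x)=|T:C_T(\varphi)|^{-\ell}$.

Let $t$ be the least value of $|T:C_T(\varphi)|$ for $1\ne\varphi\in\Aut(T)$. Then $t\ge m(T)$. Also $t\ge8$: the groups with $m(T)\le7$ are $\Alt(5)$, $\Alt(6)$, $\Alt(7)$ and $\PSL_3(2)$, and these have $t\ge10$. Since $|\Out(T)|<m(T)$ by \cite[Lemma 2.7]{AG}, every prime divisor of $|\Aut(T)|$ is at most $t$. There are at most $t/2$ primes up to $t$, so
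\[
\Sigma\le\frac4{15}+\frac1{59}+\frac12<\frac{11}{14}.\qedhere
\]
\end{proof}

\section{Primitive almost simple groups}\label{sec:AS}

In this section $H\le\Sym(\Delta)$ is primitive and almost simple with socle $T$, and $\delta\in\Delta$. We prove the following.

\begin{theorem}\label{AS}
If $H$ is not a Cameron group, then $\rho^*(H)\ge3/14$, except in the following two cases:
\begin{enumerate}
\item[(i)] $H=\Sp_6(2)$ and $|\Delta|=28$, where $\rho^*(H)=75/392$;
\item[(ii)] $T=\Omega_6^-(2)$ and $|\Delta|=27$, where $\rho^*(H)\ge50/243$.
\end{enumerate}
In both cases $\rho(h)\ge3/14$ for all $h\in H$.
\end{theorem}

We first record two general results. The first is read off from \cite[Theorem 1]{BG} and the accompanying table of subspace actions. We use the exceptional isomorphisms to regard some groups of small dimension as orthogonal groups.

\begin{theorem}[Burness and Guralnick]\label{BG}
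If $H$ is not tame, then up to permutation isomorphism one of the following holds:
\begin{enumerate}
\item[(a)] $H$ is a Cameron group;
\item[(b)] $H=\Sym(2a)$ acts on the partitions into two parts of size $a\ge3$;
\item[(c)] $H=M_{22}.2$ and $|\Delta|=22$;
\item[(d)] $H\le\PGamL_n(q)$ acts on the set of all $1$-subspaces of $\F_q^n$;
\item[(e)] $m\ge3$, and either $H=\Sp_{2m}(2)$ acts on the quadratic forms of one type, or $H\le\mathrm O_{2m}^\pm(2)$ acts on the singular or on the non-singular $1$-subspaces;
\item[(f)] $T=\PO_n^\varepsilon(3)$ with $n\ge5$ acts on an orbit of $1$-subspaces, with $f_2\le4/9$ and $f_3\le1/4$;
\item[(g)] $T=\PSU_n(2)$ with $n\ge4$ acts on an orbit of $1$-subspaces, with $f_2,f_3\le1/3$.
\end{enumerate}
An involution $x$ with $\fpr(x)>1/3$ is a transposition in case {\rm(b)}, and a transvection when $H$ is symplectic in case {\rm(e)}.
\end{theorem}

\begin{theorem}[Liebeck and Saxl {\cite[Theorem 1]{LS}}]\label{LS}
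Suppose that $T$ is of Lie type over $\F_q$, and is not isomorphic to $\PSL_4(2)$, to $\PSp_4(3)$, or to a group $\PSL_2(q')$. Then $f_r\le4/(3q)$ for all $r$.
\end{theorem}

\subsection{The sporadic simple groups}

All data in this subsection come from \cite{ATLAS}.

\begin{proposition}\label{sporadic}
If $T$ is sporadic, then $\rho^*(H)\ge3/14$.
\end{proposition}

\begin{proof}
In case (c) of Theorem~\ref{BG}, elements of order $2,3,5,7,11$ fix at most $8,4,2,1,0$ points, so $\Sigma\le15/22$. We may now assume that $H$ is tame. For the Mathieu groups Lemma~\ref{criteria}(iii) applies, since $\frac16+\frac18+\frac1{12}+\frac1{24}=\frac5{12}$.

For the other groups all element orders are at most $119$, so by Lemma~\ref{criteria}(ii) it suffices to show that $\sum_{r\ge7}f_r\le1/7$. This is clear for $J_2$, where only $r=7$ occurs. For $J_1$, $HS$, $McL$ and $Co_3$, an element of prime order at least $7$ has centralizer in $T$ of order at most $19$, $11$, $14$ and $42$ respectively. The values of $m(T)$ are $266$, $100$, $275$ and $276$, and the next degree for $Co_3$ is $11178$. So Lemma~\ref{classes} gives the bound, except for $Co_3$ on $276$ points. There the stabilizer $McL.2$ has a subgroup of index $2$ containing all its elements of odd order, so the proof of Lemma~\ref{classes} gives $21/276<1/7$.

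For the remaining groups, let $c$ be the largest order of the centralizer in $T$ of an element of prime order at least $11$.
\[
\begin{array}{lrr|lrr}
T&c&m(T)&T&c&m(T)\\\hline
J_3&19&6156&Fi_{22}&22&3510\\
J_4&31944&>10^8&Fi_{23}&78&31671\\
Suz&13&1782&Fi_{24}'&234&306936\\
Co_2&23&2300&HN&22&>10^6\\
Co_1&156&98280&Ly&67&>10^6\\
He&17&2058&Th&39&>10^8\\
Ru&52&4060&B&1320&>10^{10}\\
O'N&31&122760&M&1045440&>10^{19}
\end{array}
\]
In each case $c/m(T)\le1/56$, so $\sum_{r\ge7}f_r\le\frac18+\frac1{56}=\frac17$.
\end{proof}

\subsection{Exceptional groups of Lie type}

We regard $G_2(2)'$ and ${}^2G_2(3)'$ as classical groups. For the other exceptional groups, \cite[Theorem 1]{LLS} gives $f_r\le1/b$, with $b$ as in the table below. The last column gives an exponent $c$ with $|T|_{p'}<q^c$, where $q=p^a$.
\[
\begin{array}{l|l|r}
T&b&c\\\hline
E_8(q)&q^8(q^4-1)&128\\
E_7(q)&q^6-q^3+1&70\\
E_6(q),\ {}^2E_6(q),\ F_4(q),\ {}^2F_4(q)',\ {}^3D_4(q)&q^4-q^2+1&42\\
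G_2(q)\ (q\ne4),\ {}^2G_2(q)&q^2-q+1&8\\
G_2(4)&52/7&8\\
{}^2B_2(q)&(q^2+1)/(q^{2/3}+1)&3
\end{array}
\]

\begin{proposition}\label{exceptional}
If $T$ is exceptional of Lie type, then $\rho^*(H)\ge3/14$.
\end{proposition}

\begin{proof}
It suffices to show that $\omega(|H|)\le11b/14$. Every prime $r\ge5$ dividing $|H|$ divides $pa|T|_{p'}$, so $\omega(|H|)\le2+(c+1)\log_5q$. This settles all cases except $G_2(3)$, $G_2(4)$, and the third row with $q=2$. In these cases $\omega(|H|)$ is at most $4$, $5$ and $8$, while $b$ is $7$, $52/7$ and $13$ respectively.
\end{proof}

\subsection{The alternating groups}

\begin{lemma}\label{bisections}
In case {\rm(b)} of Theorem~\ref{BG}, $\rho^*(H)\ge1/3$.
\end{lemma}

\begin{proof}
An element of odd prime order $r$ fixes a proportion at most $2^{1-r}$ of the $j$-subsets of a $2j$-set, since an invariant subset contains all or none of the points of a given $r$-cycle. The same bound holds on $\Delta$. The sum of these bounds over odd $r$ is less than $1/3$.

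Let $h_1,\dots,h_s$ have pairwise coprime square-free orders. If no power of an $h_i$ is a transposition, then \eqref{union} gives $\prod\rho(h_i)\ge1-\frac13-\frac13$. Otherwise we may assume that $h_1=(1\,2)y$, where $y$ has odd order and fixes $1$ and $2$. The partitions moved by $(1\,2)$ make up more than half of $\Delta$, and $y$ acts on them as it does on the $(a-1)$-subsets of $\{3,\dots,2a\}$. Applying \eqref{union} to $y$ in this action, and to $h_2,\dots,h_s$ on $\Delta$, gives $\prod\rho(h_i)\ge\frac12(1-\frac13)$.
\end{proof}

\begin{proposition}\label{alternating}
If $T=\Alt(m)$, and $H$ is tame and not a Cameron group, then $\rho^*(H)\ge3/14$.
\end{proposition}

\begin{proof}
For $m\le10$, Lemma~\ref{criteria}(ii) applies. Let $m\ge11$, so that $H\le\Sym(m)$ and $K=H_\delta$ is transitive on $\{1,\dots,m\}$. Let $x$ have prime order $r\ge5$. We verify the condition of Lemma~\ref{criteria}(i).

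\medskip\noindent\emph{Case: $K$ is imprimitive.}
Here $\Delta$ consists of the partitions into $b\ge2$ parts of size $a\ge2$. Let $R$ be the support of an $r$-cycle of $x$. In a partition fixed by $x$, the set $R$ either lies in one part or meets $r$ different parts. The first possibility occurs for a proportion at most $b^{1-r}$ of all partitions.

The second possibility requires $b\ge r$. The partitions of this kind fall into regular orbits of $\Sym(R)$, because $a\ge2$. In each orbit a partition fixed by $x$ is determined by the part containing one given point of $R$, so at most $r$ are fixed. Thus $\fpr(x)\le b^{1-r}$ if $b<r$, and $\fpr(x)\le b^{1-r}+1/(r-1)!$ otherwise. In both cases $f_r\le2^{1-r}$, so $\sum_{r\ge5}f_r<1/12$.

\medskip\noindent\emph{Case: $K$ is primitive.}
A non-identity element of $K$ moves at least $2(\sqrt m-1)>4$ points, by \cite{LS}. By Jordan's theorem \cite[Theorem 3.3E]{DM}, $K$ contains no $5$-cycle. So a non-identity element moves at least $6$ points.

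For each $r$-set $R$, choose a largest subset $X$ of $R$ with $K\cap\Sym(X)=1$. Then $|X|\ge5$. Bochert's argument shows that $|X|\ge r/2$ as well. Indeed, otherwise some $1\ne y\in K$ is supported in $R\setminus X$. If $y$ moves $\alpha$, then by maximality some $z\in K$ supported in $X\cup\{\alpha\}$ moves $\alpha$, and $[y,z]$ is a $3$-cycle.

Consider the $\Sym(m)$-conjugates of $x$ with one $r$-cycle marked. Group them by the support $R$ of that cycle and by their restriction to the complement of the corresponding $X$. Each group has $(|X|-1)!$ members, and at most one of these lies in $K$. The class $x^H$ contains at least half of $x^{\Sym(m)}$, so
\[
\sum_{r\ge5}f_r\le\sum_{r\ge5}\frac2{(\max\{4,(r-1)/2\})!}<0.187<\frac{17}{84}.\qedhere
\]
\end{proof}

\subsection{The classical groups}

Let $T$ be classical over $\F_q$, where $q=p^a$. Its natural module $V$ has dimension $n$ over $\F_{q_0}$, where $q_0=q^2$ for unitary groups and $q_0=q$ otherwise. We write $\PSL_n^+=\PSL_n$ and $\PSL_n^-=\PSU_n$. Standard facts about these groups can be found in \cite{KL} and \cite{BGi}.

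Call $r$ \emph{small} if it divides $pa(q^2-1)$, and \emph{large} otherwise. The primes $2$ and $3$ are always small. If $q\ge7$, there are at most $3q/7$ small primes: their number is at most $2+3\log_5q$, which suffices for $q\ge17$, and smaller $q$ are checked directly. Hence, whenever Theorem~\ref{LS} applies,
\begin{equation}\label{smallprimes}
\sum_{r\text{ small}}f_r\le\frac47\qquad(q\ge7).
\end{equation}

An element of large prime order $r$ lies in $T$, and lifts to a linear map $x$ of order $r$. We have $V=C\oplus[V,x]$, where $C=C_V(x)$. The irreducible submodules of $[V,x]$ have dimension $e:=e_r(q_0)$. Here $e\ge3$, except that $e=2$ is possible for unitary groups. In particular, the $1$-subspaces fixed by $x$ are those in $C$. If $T$ is not linear, then $C$ is non-degenerate, and its codimension over $\F_q$ is a multiple of $d_r=\lcm(2,e_r(q))$.

When $T$ is not linear, define $Q\colon V\to\F_q$ as follows. It is the quadratic form in the orthogonal case, the map $v\mapsto(v,v)$ in the unitary case, and zero in the symplectic case. For each $b$, the non-zero vectors with $Q(v)=b$ form a set $X_b$ on which the quasisimple cover of $T$ is transitive. Let $\alpha_r$ be the largest value of $|C\cap X_b|/|X_b|$, over the non-empty sets $X_b$ and the elements $x$ of order $r$.

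\begin{lemma}\label{vectors}
Suppose that $T$ is not linear, and put $N=\dim_{\F_q}V$. Assume that $N\ge5$, and that $N\ge8$ if $q=2$. Then
\[
\sum_{r\text{ \rm large}}\alpha_r\le\frac94B(q).
\]
If $q=2$ and $N\ge10$, then $9/4$ may be replaced by $1.56$. If $q=2$ and $T$ is unitary, then $B(2)$ may be replaced by $0.0265$.
\end{lemma}

\begin{proof}
The symplectic case is clear, so $Q$ is a non-degenerate quadratic form over $\F_q$. Let $c=\dim_{\F_q}C$. The standard counts of vectors on quadrics give $|C\cap X_b|\le2q^{c-1}$ and $|X_b|\ge\frac89q^{N-1}$. For $q=2$ and $N\ge10$ they give $|C\cap X_b|\le\frac32\,2^{c-1}$ and $|X_b|\ge\frac{495}{512}\,2^{N-1}$. Now use $N-c\ge d_r$.

For the last statement, note that $5\nmid|\GU_3(2)|$. So $N-c\ge8$ when $r=5$, and the term $2^{-4}$ of $B(2)$ can be replaced by $2^{-8}$.
\end{proof}

\subsubsection{Actions on points and on quadratic forms}

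The two propositions here apply to the actions described, whether or not they are tame.

\begin{proposition}\label{points}
In cases {\rm(d)}, {\rm(f)} and {\rm(g)} of Theorem~\ref{BG}, either $\rho^*(H)\ge3/14$ or $H$ is a Cameron group.
\end{proposition}

\begin{proof}
By Lemma~\ref{vectors}, $\Sigma\le\frac49+\frac14+\frac94B(3)<0.74$ in case (f), and $\Sigma\le\frac23+\frac94\cdot0.0265<0.73$ in case (g). In case (d) we may assume that $H=\PGamL_n(q)$.

Suppose that $n=2$. Then $q\ge5$, as $q=4$ gives a Cameron group. A non-identity element of $\PGL_2(q)$ fixes at most two points, and any other element of order $r$ fixes at most $q^{1/r}+1$. Hence
\[
(q+1)\Sigma\le1+2\omega(q-1)+\sum_{r\mid a}(q^{1/r}+1).
\]
This gives $\Sigma<3/4$. For prime $q$, use $\omega(q-1)\le(q-1)/3$. For $q=8,9$, substitute directly. For $q\ge16$, use $\omega(q-1)\le(q-1)/5$ and bound the last sum by $5(q+1)/17$.

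Suppose that $n\ge3$. If $q=2$, then Lemma~\ref{affine} gives $\rho^*(H)>\kappa$, since deleting the zero vector does not decrease $\rho$. For $q\ge3$, we have $f_r\le q^{-e_r(q)}$ whenever $r\nmid pa(q-1)$. When $q=3$, counting eigenvectors gives $f_2\le5/13$ and $f_3\le1/3$. Using Theorem~\ref{LS} and \eqref{smallprimes} for the other fields, we find that $\Sigma$ is at most
\[
\tfrac5{13}+\tfrac13+A(3),\qquad\tfrac23+\tfrac1{16}+A(4),\qquad\tfrac8{15}+\tfrac1{25}+A(5),\qquad\tfrac47+A(q)
\]
for $q=3$, $4$, $5$ and $q\ge7$ respectively. Each of these is less than $0.78$.
\end{proof}

\begin{proposition}\label{forms}
Theorem~\ref{AS} holds in case {\rm(e)} of Theorem~\ref{BG}.
\end{proposition}

\begin{proof}
Let $H=\Sp_{2m}(2)$ act on the forms of type $\varepsilon=\pm$. Their number is $N_m^\varepsilon=2^{m-1}(2^m+\varepsilon)$.

If $x$ has odd order and $\dim[V,x]=2j$, then $x$ preserves exactly one form on $[V,x]$. So it fixes $N_{m-j}^+$ or $N_{m-j}^-$ points of $\Delta$, and
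\[
\fpr(x)\le\frac{N_{m-j}^+}{N_m^-}=4^{-j}\,\frac{1+2^{j-m}}{1-2^{-m}}.
\]
For $m\ge3$ this gives $f_3\le10/28$, $f_5\le3/28$ and $f_7\le1/28$. For $m\ge4$ the numerators and denominator improve to $36,10,3$ and $120$. A prime $r\ge11$ has $j\ge4$, so in all cases
\[
\sum_{r\ge11}f_r\le\tfrac{32}{15}\bigl(B(2)-\tfrac1{16}-\tfrac1{64}\bigr)<0.015.
\]

Next let $h=ty$, where $t$ is the transvection with centre $\langle v\rangle$, and $y$ has odd order and commutes with $t$. Choose a hyperbolic plane $V_1\le C_V(y)$ containing $v$. The forms moved by $t$ are those vanishing at $v$. Such a form is the sum of one of two forms of plus type on $V_1$ and a form of type $\varepsilon$ on $V_1^\perp$. Hence
\begin{equation}\label{transvection}
\rho(h)=\frac{2N_{m-1}^\varepsilon}{N_m^\varepsilon}\,\rho'(y),
\end{equation}
where $\rho'$ refers to the action on the forms of type $\varepsilon$ on $V_1^\perp$.

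Let $h_1,\dots,h_s$ have pairwise coprime square-free orders, and put $\Pi=\prod\rho(h_i)$.

\medskip\noindent\emph{Case: $m\ge4$.}
If no power of an $h_i$ is a transvection, then $\Pi\ge1-\frac13-\frac{49}{120}-0.015>0.24$. Otherwise apply \eqref{transvection}, whose first factor is at least $7/15$. The bounds for odd primes stated for $m\ge3$ hold in both actions, so $\Pi\ge\frac7{15}(1-\frac{14}{28}-0.015)>0.226$.

\medskip\noindent\emph{Case: $m=3$.}
For $x$ of odd prime order, the invariant form on $[V,x]$ has minus type if $j=1$ or $|x|=5$, and plus type if $|x|=7$. So on $36$ points, elements of order $2,3,5,7$ fix at most $16,6,1,1$ points, and $\Sigma\le2/3$.

On $28$ points we have $f_3=10/28$, $f_5=3/28$ and $f_7=0$. An involution that is not a transvection fixes at most $8$ points, since the number is even and at most $28/3$. So $\Pi\ge7/28$ if no transvection occurs. Otherwise we may assume that $h_1=ty$ as above. Then $y$ lies in $\Sp_4(2)\cong\Sym(6)$, which acts naturally on the six forms of minus type. For $|y|=1,3,5$, equation \eqref{transvection} gives $\rho(h_1)\ge\frac37,\frac3{14},\frac5{14}$, and so $\Pi$ is at least
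\[
\frac37\cdot\frac{15}{28},\qquad\frac3{14}\cdot\frac{25}{28},\qquad\frac5{14}\cdot\frac{18}{28}
\]
respectively. The least of these is the second, $75/392$. It is attained when $y$ is a $3$-cycle in $\Sym(6)$ and $h_2$ has order $5$; in that case $\rho(h_1)=3/14$. Taking $s=1$ shows that $\rho(h)\ge3/14$ for all $h\in H$.

\medskip
Finally let $H\le\mathrm O_{2m}^\varepsilon(2)$ preserve $Q$. The map $v\mapsto Q+(v,\cdot)^2$ identifies the non-singular vectors with the forms of type $-\varepsilon$. It identifies the non-zero singular vectors with the forms of type $\varepsilon$ other than $Q$. Deleting a common fixed point does not decrease $\rho$, so only degrees $28$ and $27$ remain.

In degree $28$, the group $H\le\mathrm O_6^+(2)\cong\Sym(8)$ is a Cameron group. In degree $27$, each $\rho(h)$ with $h\ne1$ is $28/27$ times its value on $28$ points. Hence $\rho(h)\ge2/9$, and a product with at least two non-trivial factors is at least $(28/27)^2\cdot75/392=50/243$.
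\end{proof}

From now on we assume that $H$ is tame, that $T$ is not alternating, and that the action is not one of those in cases (d) and (e). By the exceptional isomorphisms, we may take $n\ge7$ for orthogonal groups.

\subsubsection{Groups of small dimension}

\begin{proposition}\label{smalldim}
If $n\le4$, or if $T$ is $\Sp_6(2)$, $\Sp_8(2)$ or $\Omega_8^\pm(2)$, then $\rho^*(H)\ge3/14$.
\end{proposition}

\begin{proof}
\emph{Case: $T=\PSL_2(q)$.}
By \cite[Tables 8.1 and 8.2]{BHR}, $T_\delta$ is dihedral of order at most $2(q+1)$, or a subfield subgroup, or of order at most $60$. If at most one prime $r\ge5$ divides $|H_\delta|$, then Lemma~\ref{criteria}(i) applies. Otherwise $q\ge32$, and either $|T_\delta|\le2(q+1)$, or $q\ge121$ is a square and $|T_\delta|\le\sqrt q\,(q-1)$.

Non-trivial classes of elements of odd order in $T$ have size at least $(q^2-1)/2$. An element of order $r\ge5$ outside $T$ is a field automorphism, and has at least $q^{12/5}$ conjugates under $T$. So Lemma~\ref{classes} gives
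\[
\sum_{r\ge5}f_r\le|T_\delta|\Bigl(\frac2{q^2-1}+\frac{\log_5a}{q^{12/5}}\Bigr)<\frac15,
\]
and Lemma~\ref{criteria}(i) applies again.

\medskip\noindent\emph{Case: $n\in\{3,4\}$ and $q\ge7$.}
Every prime divisor of $|H|$ divides $pa(q^4-1)(q^2\pm q+1)$, for a fixed sign. For $q\ge16$ this number is less than $1.1q^7$. Comparing it with the product $223092870$ of the first nine primes gives
\[
\omega(|H|)\le9.1+2.1\log(q/16)\le33q/56.
\]
Then $\Sigma\le11/14$ by Theorem~\ref{LS}. For $q=7,8,9,11,13$ we have $\omega(|H|)\le5,6,6,7,7$ respectively. Summing $\min\{1/(r+1),4/(3q)\}$ over that many of the smallest primes gives $\Sigma<0.78$.

\medskip\noindent\emph{The remaining cases.}
By \cite[Theorem 2.16]{GMPS} and \cite{ATLAS}, all element orders are at most $156$, so we use Lemma~\ref{criteria}(ii). The primes $r\ge7$ dividing $|H|$ satisfy $\sum1/(r+1)\le1/7$, except in the following cases.

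For $\PSL_4(4)$ the primes are $7$ and $17$, and for $\PSU_4(5)$ they are $7$ and $13$. By \cite[Tables 8.8--8.11]{BHR}, no maximal subgroup of $T$ has order divisible by both, so one of the two terms $f_r$ vanishes.

For $\Sp_8(2)$ and $\Omega_8^-(2)$ the primes are $7$ and $17$. Outside cases (d) and (e) we have $|\Delta|\ge765$, and the relevant centralizers have order at most $42$ (see \cite{ATLAS}). So Lemma~\ref{classes} gives the required bound.
\end{proof}

\subsubsection{Subspace actions}

We now assume also that $T$ is not covered by Proposition~\ref{smalldim}. Put $\Lambda=\sum_{r\text{ large}}f_r$. Our aim is to prove that
\begin{equation}\label{goal}
\Lambda\le\begin{cases}1/5&\text{if }q=2,\\1/28&\text{if }q=4,\\1/10&\text{otherwise.}\end{cases}
\end{equation}

Let $M$ be a maximal subgroup of $T$ containing $T_\delta$. There is a $T$-equivariant surjection from $\Delta$ to the cosets of $M$, so it is enough to bound the fixed-point-ratios of elements of $T$ on these cosets. We call $M$ a \emph{subspace subgroup} if it is the stabilizer of a non-zero proper subspace of $V$, or if $T=\Sp_n(q)$ with $q$ even and $M=\mathrm O_n^\pm(q)$.

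\begin{lemma}\label{subspace}
If $M$ is a subspace subgroup, then \eqref{goal} holds.
\end{lemma}

\begin{proof}
Let $x$ have large prime order $r$.

\medskip\noindent\emph{Case: $T$ is linear.}
By duality, we may assume that $M$ stabilizes a $k$-subspace with $k\le n/2$. If $k=1$, then $f_r\le q^{-e}$.

Let $k\ge2$ and choose a $k$-subspace $U$ uniformly at random. The probability that $U\le C$ is at most $q^{-2e}$. If $U$ is invariant and $U\not\le C$, then $k\ge e$, and at least half of the non-zero vectors $v\in U$ lie outside $C$. For any $v\notin C$ the vectors $v,vx,\dots,vx^{e-1}$ are independent. Given that $v\in U$, they all lie in $U$ with probability at most $q^{-(n-k)(e-1)}\le q^{-2e}$. Hence $f_r\le3q^{-2e}\le\frac38q^{-e}$.

Now Lemma~\ref{numbers} gives \eqref{goal}, unless $q=2$ and $k=1$. In that case $H\ne T$, as we are not in case (d). So $H_\delta$ contains a duality, and $T_\delta$ fixes both a point and a hyperplane. The (point, hyperplane) pairs fixed by $x$ correspond to the pairs of the same kind, incident or not, in $C$. So $f_r\le4^{-e}$, and $\Lambda\le A(2)/8$.

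\medskip\noindent\emph{Case: $M=\mathrm O_n^\pm(q)$.}
A form fixed by $x$ is determined by its restriction to $C$. So $x$ fixes at most $|C|$ of the $q^{n/2}(q^{n/2}\pm1)/2$ forms. Hence $\Lambda\le\frac94B(q)$, which is enough.

\medskip\noindent\emph{The remaining cases.}
Now $T$ is not linear, and we may assume that $M$ stabilizes a $k$-subspace with $k\le n/2$. This subspace is totally singular, non-degenerate, or a non-singular $1$-subspace.

Choose $U$ uniformly from its $T$-orbit. Then choose $v$ uniformly from $U\cap X_b$, where $b$ is fixed so that this set is non-empty. The vector $v$ is uniform in $X_b$, so it lies in $C$ with probability at most $\alpha_r$. If $v\notin C$ and $U$ is invariant, then $k\ge e$, and $U$ contains the independent vectors $v,vx,\dots,vx^{j-1}$, where $j=\min\{e,3\}$.

Let $\theta_i$ be the largest probability that $U$ contains a given vector $w\notin W$, conditional on $U$ containing a given $i$-subspace $W$. We have shown that
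\begin{equation}\label{alphatheta}
f_r\le\alpha_r+\begin{cases}0&\text{if }k<e,\\\theta_1&\text{if }k\ge e=2,\\\theta_1\theta_2&\text{if }k\ge e\ge3.\end{cases}
\end{equation}
Put $\nu=0,\frac12,1$ in the symplectic, unitary and orthogonal cases respectively. For the values of $i$ and $k$ needed in \eqref{alphatheta}, we claim that
\begin{equation}\label{theta}
\theta_i\le1/(q_0^{\,n-k-i-\nu}+1).
\end{equation}

Suppose that $U$ is totally singular, and let $m\ge k$ be the Witt index. The stabilizer of $W$ is transitive on the singular points of $W^\perp/W$. So
\[
\theta_i=\frac{q_0^{k-i}-1}{(q_0^{m-i}-1)(q_0^{n-m-i-\nu}+1)}.
\]
The denominator increases with $m$, and putting $m=k$ gives \eqref{theta}.

Suppose that $U$ is non-degenerate. Its $T$-orbit is then invariant under all isometries. By Witt's lemma, the orbit $O$ of $w$ under the isometries fixing $W$ pointwise is described as follows. It consists of the vectors outside $W$ that have the same value of $Q$ as $w$, and the same products with $W$. Thus $|O\cap U|\le q_0^{k-i}$.

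A non-degenerate quadratic form on $\F_q^N$ takes each value $q^{N-t-1}$ times on an affine subspace of codimension $t$, with an error less than $q^{N/2}$. This follows from character orthogonality, since each Gauss sum has modulus $q^{N/2}$. Hence
\[
|O|\ge q_0^{n-i-\nu}-q_0^{n/2}-q_0^i,
\]
and this bound is immediate in the symplectic case. So \eqref{theta} follows from
\[
q_0^{n-2i-\nu}+q_0^{k-i}+q_0^{n/2}+q_0^i\le q_0^{n-i-\nu}.
\]
This holds for $i<k\le n/2$ and $i\le2$ in each of our ranges. These are: $n\ge5$ for unitary groups; $n\ge8$ for symplectic groups, where $k\ge3$ is even; and $n\ge7$ for orthogonal groups, with $n\ge10$ if $q=2$. The claim is proved.

Let $\Theta$ be the sum, over the large primes, of the second term in \eqref{alphatheta}. Fewer than $(k(k+1)/2-3)\log_5q_0$ large primes have $3\le e\le k$.

In the symplectic and orthogonal cases, $\Theta=0$ if $k\le2$. For $k\ge3$, \eqref{theta} gives
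\[
\theta_1\theta_2\le\frac1{(q^t+1)(q^{t-1}+1)},\qquad t=\max\{2,k-2\},
\]
and we may also take $t=3$ when $q=2$. If $q=2$ and $k\le5$, the primes involved are among $5,7,31$. If $q\in\{3,4\}$ and $k\le4$, there are at most two of them. For all other $q$ and $k$ we use the logarithmic bound. This gives
\[
\Theta\le\tfrac1{15},\ \tfrac1{20},\ \tfrac2{85},\ \tfrac7{156}\qquad\text{for }q=2,\ 3,\ 4\text{ and }q\ge5.
\]

In the unitary case, put $t=\max\{3,2k-3\}$. Then $\theta_1\le1/(q^t+1)$ and $\theta_2\le1/(q^{t-2}+1)$. For $q=2,3,4$ there is one large prime with $e=2$, and there are $1,2,2$ large primes with $e=3$. In general these two numbers are at most $3\log_5q$ and $5\log_5q$. Using these counts for $k\le3$, and the logarithmic bound for $k\ge4$, we get
\[
\Theta\le\tfrac4{27},\ \tfrac3{56},\ \tfrac7{325},\ \tfrac7{156}\qquad\text{for }q=2,\ 3,\ 4\text{ and }q\ge5.
\]

Now add the bounds of Lemma~\ref{vectors}. For $q=2$ we obtain $1.56\cdot0.085+\frac1{15}$ or $1.56\cdot0.0265+\frac4{27}$, and both are less than $1/5$. For $q=3$, $q=4$ and $q\ge5$ we obtain $\Lambda<0.093$, $0.034$ and $0.061$ respectively.
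\end{proof}

\subsubsection{Non-subspace actions}

Suppose that $M$ is not a subspace subgroup. Burness \cite[Theorem 1]{Bur} proved that every $x\in T$ of prime order satisfies
\[
\fpr(x)<|x^T|^{-\eta},\qquad\eta=\tfrac12-\tfrac1n-\iota,
\]
on the cosets of $M$. Here $\iota=0$ except in the cases listed in \cite[Table 1]{Bur}.

One entry of that table is the irreducible subgroup $\Omega_7(q)$ of $\PO_8^+(q)$. A triality maps it to a subspace subgroup, so it is covered by Lemma~\ref{subspace} and we set it aside. For the other subgroups the table gives:
\begin{itemize}
\item $\eta=3/10$ if $n=5$;
\item $\eta\ge0.22$ if $n=6$, except that $\eta=1/6$ for $M$ of type $\Sp_6(q)$ in $\PSL_6^\pm(q)$;
\item $\eta\ge5/24$ if $n=8$ and $T$ is symplectic or orthogonal;
\item $\eta\ge0.24$ in all other cases with $n\ge7$.
\end{itemize}

\begin{lemma}\label{nonsubspace}
If $M$ is not a subspace subgroup, then \eqref{goal} holds.
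\end{lemma}

\begin{proof}
Let $x$ have large prime order and put $d=\dim[V,x]$. We first show that $|x^T|\ge q^h/4$, where $h=6n-12$ for linear and unitary groups, $h=4n-8$ for symplectic groups, and $h=4n-12$ for orthogonal groups.

The number $|x^T|$ is the index of the centralizer of $x$ in $\GL_n^\pm(q)$, $\Sp_n(q)$ or $\mathrm{SO}_n^\varepsilon(q)$, where the last group is read as $\Omega_n^\varepsilon(q)$ for even $q$. This centralizer is the product of the corresponding group on $C$ with a group $L$ on $[V,x]$. The group $L$ is a product of general linear or unitary groups over an extension field \cite[Chapter 3]{BGi}.

For linear and unitary $T$ we have $d\ge3$ and $|L|\le\frac98q^{d^2/3}$. For the other groups $d\ge4$ is even and $|L|\le\frac54q^{d^2/8}$. The order formulae now give $|x^T|\ge q^{\phi(d)}/4$, where in the three cases
\[
\phi(d)=2dn-\tfrac43d^2,\qquad dn-\tfrac58d^2+\tfrac d2,\qquad dn-\tfrac58d^2-\tfrac d2.
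\]
By concavity $\phi(d)\ge h$, unless $d=n=5$. In that case $|L|=q^5\mp1$, and the bound is clear.

Hence $\Lambda\le w\,(q^h/4)^{-\eta}$, where $w$ is the number of large primes dividing $|M|$. If $T$ is linear or unitary with $n\ge7$, then $w\le\frac12n(n+1)\log_5q$. If $T$ is symplectic or orthogonal with $n\ge9$, then $w\le\frac14n(n+2)\log_5q$. In both cases $\eta\ge0.24$, and the resulting bound decreases in $n$ and in $q$. It is less than $0.18$ for $q=2$, less than $0.05$ for $q=3$, and less than $0.01$ for $q\ge4$.

The remaining groups are listed below. The last three columns give upper bounds for $w$ and, in brackets, for $\Lambda$.
\[
\begin{array}{l|cc|ccc}
T&h&\eta\ge&q=2&q=3&q=4\\\hline
\PSL_5^\pm(q)&18&3/10&3\ (0.108)&3\ (0.013)&4\ (0.004)\\
\PSL_6^\pm(q)&24&1/6&\text{see below}&4\ (0.063)&5\ (0.025)\\
\PSp_6(q),\ \Omega_7(q)&\ge16&0.22&-&3\ (0.086)&3\ (0.031)\\
\PSp_8(q),\ \PO_8^\pm(q)&\ge20&5/24&-&4\ (0.055)&4\ (0.017)
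\end{array}
\]
For $\PSL_6^\pm(2)$, either $M$ has type $\Sp_6(2)$ and $w=2$, or $\eta\ge0.22$ and $w\le3$. In both cases $\Lambda<0.16$.

Finally let $q\ge5$. In each row, the large primes divide a product of cyclotomic polynomials in $q$ that is less than $q^{11}$. So $w<11\log_5q$, and $\Lambda<0.06$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{AS}]
The actions in cases (b)--(g) of Theorem~\ref{BG} are covered by Lemma~\ref{bisections} and Propositions~\ref{sporadic}, \ref{points} and~\ref{forms}. So we may assume that $H$ is tame and is not one of these. By Propositions~\ref{sporadic}, \ref{exceptional}, \ref{alternating} and~\ref{smalldim} and Lemmas~\ref{subspace} and~\ref{nonsubspace}, we may also assume that $T$ is classical and that \eqref{goal} holds.

The small primes contribute to $\Sigma$ at most $7/12$ if $q\le3$, and at most $3/4$ if $q=4$. By Theorem~\ref{LS} and \eqref{smallprimes}, they contribute at most $\frac4{15}+\frac14+\frac16$ if $q=5$, and at most $4/7$ if $q\ge7$. Adding \eqref{goal} gives $\Sigma\le11/14$ in every case.
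\end{proof}

\section{Concluding remarks}

It remains to combine the results of the previous sections.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{types}]
Theorem~\ref{types}(i) was proved in Section~\ref{sec:affine}. Part (ii) follows from Theorems~\ref{diag} and~\ref{AS}, with the case of equality found in the proof of Proposition~\ref{forms}. Since $\kappa>1/5>\gamma$, we may assume that $G$ is not of Affine type.

By the O'Nan--Scott theorem \cite{LPS}, $G\le H\wr\Sym(\ell)$ in product action on $\Delta^\ell$, where $\ell\ge1$ and $H$ is primitive on $\Delta$. Either $H$ is of Diagonal type, or $H$ is almost simple with socle $T$ and $G$ has socle $T^\ell$. A twisted wreath product falls under the first alternative, because it lies in the holomorph of its regular socle. As $G$ is not a Cameron group, neither is $H$. In particular, $D=|\Delta|\ge6$.

Suppose first that $(H,\Delta)$ is not $\Sp_6(2)$ on $28$ points. We have
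\[
\prod_{r\ge3}(1-D^{1-r})\ge1-\frac1{D^2-1}.
\]
If $|H_\delta|$ is even, then Theorems~\ref{PA}, \ref{diag} and~\ref{AS} show that $\rho(g)$ is at least $\frac3{14}\cdot\frac{34}{35}$, or at least $\frac{50}{243}\cdot\frac{727}{728}$ in the exceptional case of degree $27$. If $|H_\delta|$ is odd and $D\ge17$, they give $\rho(g)\ge\frac3{14}\cdot\frac{16}{17}\cdot\frac{287}{288}$. All three numbers exceed $1/5$.

If $|H_\delta|$ is odd and $D\le16$, then $H$ is $\PSL_2(7)$ or $\PSL_2(11)$ on the projective line \cite[Appendix B]{DM}. We may replace it by $\PGL_2(7)$ or $\PGL_2(11)$, whose point stabilizers have even order. Together with part (ii), this proves Theorem~\ref{types}(iii).

Now let $H=\Sp_6(2)$ and $D=28$. The point stabilizer has order $2^7\cdot3^4\cdot5$. So Theorems~\ref{PA} and~\ref{AS} give
\[
\rho(g)\ge\frac{75}{392}\prod_{r\in P}(1-28^{1-r})>\gamma,
\]
where $P$ is a finite set of primes, all at least $7$.

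To see that $\gamma$ is best possible, choose $h_1,h_2\in H$ of orders $6$ and $5$ with $\rho(h_1)=3/14$ and $\rho(h_2)=25/28$. Fix $R\ge7$ and put $\ell=2+\sum_{7\le r\le R}r$. The group $H\wr\Sym(\ell)$ is primitive and is not a Cameron group. Let $g$ act as $h_1$ and $h_2$ on the first two coordinates, and permute the other coordinates in cycles, with one cycle of length $r$ for each prime $7\le r\le R$. These components of $g$ have pairwise coprime orders and act on disjoint sets of coordinates. Therefore
\[
\rho(g)=\frac3{14}\cdot\frac{25}{28}\prod_{7\le r\le R}(1-28^{1-r}),
\]
which tends to $\gamma$ as $R\to\infty$.
\end{proof}

\end{document}
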